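\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}

\title[Matricially Stable Polycyclic Groups]{A Sharp Bound on the Hirsch Length of Matricially Stable Polycyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Matricial stability asks that the approximate unitary representations of a group be close, in operator norm, to exact ones of the same dimension. We prove that a matricially stable virtually polycyclic group has Hirsch length at most four, with no assumption on its cohomology, and that four is attained. We determine which commensurability classes of finitely generated nilpotent groups contain a matricially stable group: there are exactly five. We also find a closed orientable aspherical 3-manifold with matricially stable fundamental group. Thus the known obstruction from even rational cohomology does not extend to degree three.
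\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a countable group. Maps $\rho_n:\Gamma\to U(k_n)$ form an \emph{asymptotic representation} when $\|\rho_n(gh)-\rho_n(g)\rho_n(h)\|\to0$ in operator norm for all $g,h\in\Gamma$. One calls $\Gamma$ \emph{matricially stable} if for each such sequence there are homomorphisms $\pi_n:\Gamma\to U(k_n)$ with $\|\rho_n(g)-\pi_n(g)\|\to0$ for all $g$. We often shorten this to \emph{stable}.

Voiculescu \cite{Voi} showed that $\Z^2$ is not stable, and Kazhdan \cite{Kaz} related this kind of failure to 2-cohomology. Dadarlat \cite{Dad21} proved that an amenable group with nonzero rational cohomology in a positive even degree is not stable. Glebe \cite{Gle} constructed explicit non-perturbable asymptotic representations for every virtually polycyclic group with non-torsion 2-cohomology.

These theorems leave open which polycyclic groups are stable, because a finite extension can remove the cohomology. The Klein bottle group contains $\Z^2$ with index two and is stable \cite{ELP}. Eilers, Shulman and S\o rensen \cite{ESS} settled the crystallographic groups: twelve of the seventeen wallpaper groups are stable, and no group of dimension at least three is. More recent positive results add an auxiliary summand or enlarge the dimension \cite{Wil,DG,LS}. We do neither. Our first result is a bound for all virtually polycyclic groups.

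\begin{thm}\label{A}
A matricially stable virtually polycyclic group has Hirsch length at most four. More precisely, it has a finite index subgroup of one of the following kinds:
\begin{enumerate}
\item the trivial group, $\Z$, $\Z^2$, or a torsion-free nilpotent group of Hirsch length three or four whose abelianization has rank two;
\item a group $N\rtimes\Z$, where $N$ is $\Z^2$, $\Z^3$ or a lattice in the three-dimensional Heisenberg group, and the generator of $\Z$ has no eigenvalue of modulus one on $H_1(N;\R)$.
\end{enumerate}
\end{thm}

The crystallographic case suggests that the bound should be two. It is in fact four. Let $H=\Z^2\times\Z$ be the Heisenberg lattice with multiplication
$$(a,m)(b,m')=(a+b,\ m+m'+\det(a,b)).$$
The group $\GL_2(\Z)$ acts on $H$ by $g(a,m)=(ga,\det(g)m)$. The matrices
$$R=\begin{bmatrix}-1&2\\0&-1\end{bmatrix},\qquad E=\begin{bmatrix}1&0\\0&-1\end{bmatrix}$$
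generate an infinite dihedral group $D$.

\begin{thm}\label{B}
The following polycyclic groups are matricially stable:
\begin{enumerate}
\item $\Gamma_3=H\rtimes\{\pm1\}$;
\item $\Gamma_3'=\langle s_1,s_2,s_3,s_4\mid s_1^2=s_2^2=s_3^2=s_4^2,\ s_1s_2s_3s_4=1\rangle$, the fundamental group of a closed orientable $3$-manifold with Nil geometry;
\item $\Gamma_4=H\rtimes D$, which has Hirsch length four.
\end{enumerate}
All three are virtually nilpotent and have the rational cohomology of $S^3$.
\end{thm}

In each of the dimensions three and four there is just one two-generated nilpotent Lie algebra over $\Q$. Since $\Z$ and the Klein bottle group are stable, the two theorems give the following.

\begin{cor}
A finitely generated virtually nilpotent group is commensurable with a matricially stable group if and only if it is commensurable with one of
$$\{1\},\qquad\Z,\qquad\Z^2,\qquad H,\qquad H\rtimes\langle R^2\rangle.$$
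The degrees of polynomial growth of matricially stable groups are exactly $0,1,2,4$ and $7$.
\end{cor}

We do not decide which of the exponentially growing groups in Theorem~\ref{A}(2) have a stable finite extension. Nor do we list the individual stable groups in each of the five classes.

The obstructions behind Theorem~\ref{A} mostly lie in the $K$-theory of proper quotients of group $C^*$-algebras. For commutative algebras this is the dimension obstruction of \cite{ESS,ES}, which comes from small spheres in the spectrum. In our setting the spectrum may contain no spheres, and a winding number may be absorbed by a small change of central character. We construct quotients whose classes survive both this absorption and the finite extension. The proof of Theorem~\ref{B} exploits the absorption. It rests on the lifting theorem of Eilers, Loring and Pedersen and on a uniqueness theorem of Lin.

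Section~2 collects the results that we quote. Section~3 develops the obstructions and treats groups that are not virtually nilpotent. Section~4 treats virtually nilpotent groups and completes the proof of Theorem~\ref{A}. Section~5 contains the lifting results, and Section~6 applies them to the groups in Theorem~\ref{B}.

\section{Background Information}

\subsection{Ultraproducts of Matrices}
Fix a free ultrafilter $\omega$. Limits in $n$, and the words ``almost all $n$'', refer to $\omega$. The letter $\M$ stands for any norm ultraproduct $\prod_\omega M_{k_n}$. Nonzero corners of such algebras, and matrix algebras over them, have the same form. Homomorphisms from unital $C^*$-algebras to $\M$ are unital $*$-homomorphisms.

A homomorphism $\varphi:A\to\M$ \emph{lifts} if it is induced by representations $A\to M_{k_n}$. A group $\Gamma$ is stable exactly when every homomorphism $C^*(\Gamma)\to\M$ lifts. We use the usual diagonal argument freely. For separable $A$ it shows, for instance, that a pointwise limit of homomorphisms that lift also lifts, and that approximately unitarily equivalent homomorphisms into $\M$ are unitarily equivalent.

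Rank embeds $K_0(\M)$ in the ordered ultrapower $\Z^\omega$. Write $\langle\varphi,x\rangle\in\Z^\omega$ for the rank of $\varphi_*(x)$. Let $\Inf(A)\subseteq K_0(A)$ consist of the classes killed by all finite-dimensional representations.

Homomorphisms into $U(\M)$ can be induced from finite index subgroups, and induction preserves lifting. If $\varphi(\Gamma)$ transitively permutes finitely many projections with sum $1$, then $\varphi$ is induced from the stabilizer of one projection, acting in its corner.

\subsection{Polycyclic Groups}\label{setup}
See \cite{Seg} for the facts used here, including conjugacy separability of virtually polycyclic groups. Let $\Gamma$ be such a group and $h(\Gamma)$ its Hirsch length. Choose a torsion-free normal subgroup $\Lambda$ of finite index whose Fitting subgroup $N$ satisfies $\Lambda/N\cong\Z^r$. Let $\n$ be the rational Lie algebra of $N$. After shrinking $\Lambda$, its image in $\GL(\n_\C)$ has connected Zariski closure. Thus
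\begin{equation}\label{conn}
\text{in subquotients of $\n_\C$ and $\n_\C^*$, vectors with finite $\Lambda$-orbit are fixed.}
\end{equation}
Let $\gamma_j\n$ be the lower central series, and put
$$G=\Gamma/N,\quad N_j=N\cap\exp\gamma_j\n,\quad V_j=\gamma_j\n/\gamma_{j+1}\n,\quad V=V_1,\quad d=\dim V.$$
The group $G$ acts on each $V_j$ and preserves the lattice $N_j/N_{j+1}$. As $N$ is the Fitting subgroup, no nontrivial element of $\Lambda/N$ is unipotent on $V$. The first Betti number of $\Lambda$ is
$$b_1=r+\dim V_\Lambda,$$
where $V_\Lambda$ denotes coinvariants. This notation is in force in Sections 3 and 4.

\subsection{$K$-Theory and Quasidiagonality}\label{K}
We use the following facts.

\smallskip\noindent(K1) An amenable group with $H^{2j}(\Gamma;\Q)\neq0$ for some $j\geq1$ is not stable \cite{Dad21}.

\smallskip\noindent(K2) For a poly-$\Z$ group $\Delta$, the Baum--Connes isomorphism \cite{HK} gives a natural isomorphism $K_0(C^*(\Delta))\otimes\Q\cong\bigoplus_jH_{2j}(\Delta;\Q)$. Classes of positive degree lie in $\Inf(C^*(\Delta))$, because flat bundles have trivial rational Chern classes. The algebra $C^*(\Delta)$ is residually finite-dimensional, hence quasidiagonal.

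\smallskip\noindent(K3) For virtually polycyclic $\Gamma$, the space $K_0(C^*(\Gamma))\otimes\C$ is the sum of the spaces $H_{2j}(Z(g);\C)$, over all $j$ and all conjugacy classes of elements $g$ of finite order \cite{HK,Luck}. Here $Z(g)$ is the centralizer. The degree zero part comes from finite subgroups, and a representation $\pi$ pairs with it through the numbers $\Tr\pi(g)$. If all the summands with $j>0$ vanish, conjugacy separability therefore shows that $\Inf(C^*(\Gamma))$ is torsion.

\smallskip\noindent(K4) For a homeomorphism $t$ of a compact metric space $Y$, the algebra $C(Y)\rtimes\Z$ is quasidiagonal if every point is chain recurrent \cite{Pim}. The Pimsner--Voiculescu (PV) sequence embeds $K^0(Y)/(1-t)$ in its $K_0$-group.

\smallskip\noindent(K5) Let $Z$ be central in a finitely generated nilpotent group $\Delta$, with $\Delta/Z$ torsion-free. For closed $Y\subseteq\widehat Z$, let $B_Y$ be the restriction of $C^*(\Delta)$ to $Y$. It is quasidiagonal \cite{Eck}. More generally, any continuous map $Y\to\widehat Z$ defines a pullback $B_Y$, which is an iterated crossed product of $C(Y)$ by $\Z$. By PV and the five lemma, a homotopy equivalence $Y'\to Y$ commuting with the maps to $\widehat Z$ induces an isomorphism $K_*(B_Y)\to K_*(B_{Y'})$.

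\smallskip
The algebras in (K2), (K4) and (K5) are nuclear and satisfy the universal coefficient theorem (UCT).

\subsection{Lifting and Uniqueness}
We refer to \cite{ELP} for noncommutative CW (NCCW) complexes. The one-dimensional ones are semiprojective. We state the next two theorems in their ultraproduct form.

\begin{thm}[{\cite[Section 8]{ELP}; see also \cite{EL}}]\label{elp}
If $A$ is a two-dimensional NCCW complex and $\varphi:A\to\M$ kills $\Inf(A)$, then $\varphi$ lifts.
\end{thm}

\begin{thm}[{\cite[Theorem 5.1]{Lin}}]\label{lin}
Let $A$ be separable, unital, simple and nuclear, with tracial rank zero and the UCT. Two homomorphisms $A\to\M$ that agree on $K$-theory with integer and all finite cyclic coefficients are unitarily equivalent.
\end{thm}

\subsection{Rotation Algebras}\label{rot}
In $H$ put $u=((1,0),0)$, $v=((0,1),0)$ and $z=(0,1)$, so that $uv=z^2vu$. Let $F$ be one of $\{1\}$, $\{\pm1\}$ and $\langle R\rangle$. Then $z$ is central in $H\rtimes F$. The quotient of $C^*(H\rtimes F)$ in which $z=e^{\pi i\theta}$ is
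$$B_\theta=A_\theta\rtimes F,$$
where $A_\theta$ is the rotation algebra. The evaluation maps from the algebra over an interval identify the groups $K_*(B_\theta)$ for different $\theta$ \cite{ELPW}. In the standard basis of $K_0(A_\theta)=\Z^2$, the canonical trace is the functional $(1,\theta)$. For $p/q$ in lowest terms, an irreducible representation of $A_{p/q}$ has dimension $q$ and gives the functional $(q,p)$. Some such representation extends to $B_{p/q}$. Indeed, when $F$ is nontrivial its generator acts affinely on the spectrum $\T^2$ without eigenvalue one, so it has a fixed point.

For irrational $\theta$, the algebra $B_\theta$ has a unique trace and satisfies the hypotheses of Theorem~\ref{lin} \cite{EE,ELPW,BCHL}. It is a limit of circle algebras if $F=\{1\}$, and AF with $K_0=\Z^6$ if $F=\{\pm1\}$. If $F=\langle R\rangle$, then PV gives
$$K_0(B_\theta)=K_0(A_\theta),\qquad K_1(B_\theta)=\Z^2\oplus(\Z/2)^2.$$
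In this case too, $B_\theta$ is a limit of one-dimensional NCCW complexes, by classification \cite{Lin} and the range of the invariant for limits of circle and dimension drop algebras \cite{Ell}.

For $F=\{\pm1\}$, the algebra $B_{p/q}$ consists of the continuous functions $S^2\to M_{2q}$ with values in $M_q\oplus M_q$ at four points \cite{BEEK}. It is a two-dimensional NCCW complex with eight irreducible representations of dimension $q$. These give a map $K_0(B_{p/q})\to\Z^8$. By the six-term sequence, its kernel is cyclic and its cokernel is torsion-free.

\section{Main Results}

Subsection~3.1 gives a test for instability, and Subsection~3.2 applies it to fundamental classes. In Subsection~3.3 we bound $b_1$. The last two subsections deal with the remaining groups that are not virtually nilpotent.

\subsection{Analytic Lemmas}
The first part of the following lemma is a classical observation of Frobenius.

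\begin{lemma}\label{frob}
\begin{enumerate}
\item Let $a,b$ be unitary matrices whose commutator commutes with both. If $\|b-1\|<1$, then $ab=ba$. Hence a nilpotent group generated by unitary matrices at distance less than one from $1$ is abelian.
\item Let $K\leq N$ be normal in $\Lambda$, with a fixed finite generating set. There is $\varepsilon>0$ with the following property. If $\pi$ is a finite-dimensional unitary representation of $\Lambda$ with $\|\pi(k)-1\|<\varepsilon$ on these generators, then $\pi|_K$ factors through $K/[K,\Lambda]$ modulo torsion. In particular $\pi(K)$ is central in $\pi(\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On a $\zeta$-eigenspace of the commutator we have $\Tr b=\zeta\Tr b$. This trace has positive real part, so $\zeta=1$. In a nonabelian nilpotent group, the last nontrivial term of the lower central series is generated by central commutators with generators. This proves the second claim.

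(2) By (1), $\pi|_K$ is a sum of characters close to $1$. Each is the exponential of a unique small element of $\Hom(K,\R)$. If $\varepsilon$ is small, uniqueness shows that the generators of $\Lambda$ permute these finitely many logarithms. By \eqref{conn}, each logarithm is $\Lambda$-invariant.
\end{proof}

\begin{lemma}\label{test}
Let $\Delta$ be a normal subgroup of finite index in a stable group $\Gamma$. Let $B$ be the quotient of $C^*(\Delta)$ by a $\Gamma$-invariant ideal, and assume that $B$ is nuclear, quasidiagonal and satisfies the UCT. Suppose that $x\in K_0(B)$ and that
$$x^\Gamma=\sum_{g\in\Gamma/\Delta}g_*x$$
has infinite order. Then some sequence of irreducible finite-dimensional representations $\pi_n$ of $\Delta$ induces a homomorphism $\psi:B\to\M$ with $\langle\psi,x\rangle\neq0$.
\end{lemma}
\begin{proof}
We first find $\varphi:B\to\M$ with $\langle\varphi,x^\Gamma\rangle\neq0$, following an argument of Dadarlat \cite{Dad14}. Let $\mathcal Q$ be the universal UHF algebra. By the UCT there is a class in $KK(B,\mathcal Q)$ that is nonzero on $x^\Gamma$. By Kasparov's absorption theorem it is given by a Cuntz pair $(\sigma',1\otimes\sigma)$, where $\sigma$ is the sum of a faithful essential Hilbert space representation and an infinite-dimensional zero representation.

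Choose finite rank projections $P_n\uparrow1$ that asymptotically commute with $\sigma$. The two members of the pair differ by elements of $\mathcal Q\otimes\mathcal K$, so $1\otimes P_n$ asymptotically commutes with both. The two compressions are asymptotically multiplicative, and their values on $x^\Gamma$ eventually differ. So one of them is nonzero on $x^\Gamma$ for almost all $n$. Compose it with expectations onto large matrix subalgebras of $\mathcal Q$, and cut down by the image of the unit. This gives $\varphi$.

Now induce $\varphi$ to $\Gamma$, lift, and restrict to $\Delta$. We obtain representations of $\Delta$ that induce $\bigoplus_g\varphi\circ g$, whose value on $x$ is $\langle\varphi,x^\Gamma\rangle\ne0$. Write $x$ as a difference of projections and take self-adjoint preimages in matrices over $C^*(\Delta)$. The pairing is computed by counting their eigenvalues above $1/2$, so it is additive over direct sums. For almost all $n$ some irreducible summand contributes a nonzero number. These summands still induce a homomorphism of $B$.
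\end{proof}

\subsection{Rigid Subgroups}
\begin{defn}
A subgroup $K\leq N$ that is normal in $\Gamma$ is \emph{rigid} if $K/[K,\Lambda]$ is finite.
\end{defn}

Rigidity depends only on the Lie algebra of $K$. By Lemma~\ref{frob}, if $\Gamma$ is stable and $K$ is rigid, then $\Gamma/K$ is stable. We say that $g\in\Gamma$ \emph{preserves the orientation} of $\Gamma/K$ if the product of its determinants on $\Lambda/N$ and on $\n/\operatorname{Lie}(K)$ is $1$.

\begin{prop}\label{orient}
Let $K$ be rigid, with $h(\Gamma/K)$ positive and even. Suppose that the stabilizer in $\Gamma$ of some finite order character $\chi$ of $K$ preserves the orientation of $\Gamma/K$. Then $\Gamma$ is not stable. The same holds with a homomorphism $\ell:K\to\Z$ in place of $\chi$.
\end{prop}
\begin{proof}
Let $K'$ be the intersection of the kernels of the conjugates of $\chi$. It has finite index in $K$, so it is rigid. It suffices to show that $\Gamma/K'$ is not stable. Choose a normal poly-$\Z$ subgroup $\Delta$ of finite index in $\Gamma/K'$ that preserves orientation. Then $(K/K')\times\Delta$ is normal of finite index.

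Let $x_0\in K_0(C^*(\Delta))$ correspond to a nonzero multiple of the fundamental class. Put $x=[e_\chi]\otimes x_0$, where $e_\chi$ is the minimal projection of $C^*(K/K')$ given by $\chi$. Modulo torsion, the $e_\chi$-component of the sum of the conjugates of $x$ is a positive multiple of $x_0$. But every finite-dimensional representation kills $x$, by (K2). Lemma~\ref{test} shows that $\Gamma/K'$ is not stable.

For the last statement let $\Gamma^+$ be the orientation-preserving subgroup. We may assume there is $g\in\Gamma\setminus\Gamma^+$. Then $\ell$ and $g\ell$ are not conjugate in $\Hom(K,\Z)\rtimes\Gamma^+$. By conjugacy separability, their $\Gamma^+$-orbits differ modulo some $m$. Take $\chi=\exp(2\pi i\ell/m)$.
\end{proof}

\begin{lemma}\label{char}
Let $r\geq1$, and let $G$ act on a lattice $W$ on which no nontrivial element of $\Lambda/N$ is unipotent. Then $W$ has a nontrivial finite order character whose stabilizer in $G$ centralizes $\Lambda/N$.
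\end{lemma}
\begin{proof}
The weights of $\Lambda/N$ on $\Hom(W,\C)$ take values in the ring of integers $\mathcal O$ of a number field. They are permuted by $G$ and separate the points of $\Lambda/N$. For each weight $\lambda$ choose an eigenvector $f_\lambda\in\Hom(W,\mathcal O)$. Choose primes $\mathfrak p_\lambda$ of degree one, over distinct rational primes, so that modulo $\mathfrak p_\lambda$ the vector $f_\lambda$ is nonzero and the weights are distinct.

The reduction of $f_\lambda$ is a character $\chi_\lambda$ of prime order. An element fixing $\prod_\lambda\chi_\lambda$ fixes each factor, since the orders are coprime. It therefore fixes every weight, and so it centralizes $\Lambda/N$.
\end{proof}

\subsection{The First Betti Number}
When $r=1$ we write $\Lambda=N\rtimes\langle t\rangle$. We also write $t$ for the automorphisms that this element induces.

\begin{prop}\label{betti}
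If $\Gamma$ is stable, then $b_1\leq2$. If moreover $b_1=2$, then $r=0$.
\end{prop}
\begin{proof}
\emph{Suppose $b_1\geq3$.} The finite group $\Gamma/\Lambda$ acts on $\Hom(\Lambda,\T)$. Near the identity, choose a small 2-sphere $S$ that each element either fixes pointwise or moves off itself. Apply Lemma~\ref{test} to $B=C(\Gamma S)$ and the Bott class $x$ of $S$. By Lemma~\ref{frob}(2), $\pi_n([\Lambda,\Lambda])$ is central. By Lemma~\ref{frob}(1), $\pi_n(\Lambda)$ is abelian. So $\pi_n$ is one-dimensional and $\psi$ is a point evaluation. It kills $x$, a contradiction.

\emph{Suppose $b_1=r=2$.} Then $N$ is rigid. Lemma~\ref{char} with $W=N/N_2$ and Proposition~\ref{orient} give a contradiction.

\emph{Suppose $b_1=2$ and $r=1$.} Let $V'\neq0$ be the quotient of $V$ by the generalized $1$-eigenspace of $t$. Let $M$ be the image of $N$ in $V'\oplus V_\Lambda$, and put $X=\widehat M$. The characters that factor through the two projections form $G$-invariant subtori $X'$ and $X_0$. The second is a circle fixed pointwise by $t$.

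Choose $0\neq s\in M\cap V_\Lambda$. As a function on $X$ it equals $1$ on $X'$. Choose a closed arc $I\subset X_0\setminus\{1\}$ so close to $1$ that $s$ is injective on $I^\pm=I\cup I^{-1}$ and satisfies $|s-1|<1$ there. Lemma~\ref{char} gives a finite order $\chi\in X'\setminus\{1\}$ whose stabilizer centralizes $\Lambda/N$. Put
$$Y=\big((G\chi\cup\{1\})\cdot I^\pm\big)\ \cup\ \big(X'\cdot\partial I^\pm\big),\qquad B=C(Y)\rtimes\Z.$$
The set $Y$ is $G$-invariant and its periodic points are dense. So $B$ is a $\Gamma$-invariant quasidiagonal quotient of $C^*(\Lambda)$.

Let $P$ be the $t$-orbit of $\chi$. The open arcs $P\cdot I^\circ$ determine an ideal
$$J=C_0(I^\circ)\otimes(C(P)\rtimes\Z)$$
of $B$, with $K_0(J)=\Z$. Let $x\in K_0(B)$ be the image of a generator. Its PV boundary in $K^1(Y)$ winds once along each of these arcs.

Join $\chi I$ and $I$ by two paths in $X'\cdot\partial I$ to form a loop. Evaluation of the PV boundary on this loop is a homomorphism $f:K_0(B)\to\Z$ with $f(x)=\pm1$. If $g$ does not preserve $P\cdot I$, then $g(P\cdot I^\circ)$ misses the loop, so $f(g_*x)=0$. If $g$ preserves $P\cdot I$, we may multiply it by a power of $t$ so that it fixes $\chi$. It then fixes $P\cdot I$ pointwise and sends $t$ to $mt$ for some $m\in M$. The function $m$ is null-homotopic on $P\cdot I$, so $g_*x=x$. Thus $f(x^\Gamma)\neq0$.

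Take $\pi_n$ and $\psi$ from Lemma~\ref{test}. By Lemma~\ref{frob}(2), the kernel of $N\to M$ acts by scalars. Since $s$ is central in $M\rtimes\Z$, Lemma~\ref{frob}(1) shows that a preimage of $s$ also acts by scalars. Hence $\psi|_J$ is zero or factors through evaluation at one point of $I^\circ$. Such an evaluation is null-homotopic. So $\langle\psi,x\rangle=0$, a contradiction.
\end{proof}

\subsection{An Isolated 2-Cycle}
Assume in this subsection that $r=1$ and that $t$ is hyperbolic on $V$. Write the dual torus $X$ of $N/N_2$ additively. We build an invariant set with a clopen piece that carries a 2-cycle. Pushing successive iterates away from a ball is a known way of producing invariant sets of Anosov maps; compare \cite{Prz}. We also need chain recurrence and control of a $K$-theory class.

\begin{lemma}\label{cycle}
Suppose $d\geq4$. There are a closed $G$-invariant set $Y\subset X$ on which $t$ is chain recurrent, a clopen set $C\subset Y$ of arbitrarily small diameter, and a class $\xi\in K^0(C)$ of rank zero at every point, such that the image $x$ of $\xi$ in $K_0(C(Y)\rtimes\Z)$ has $x^\Gamma$ of infinite order.
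\end{lemma}
\begin{proof}
Write $\R^d=E^u\oplus E^s$. Use the maximum of two Euclidean norms for which $\|t^{-1}|_{E^u}\|$ and $\|t|_{E^s}\|$ are at most some $\kappa<1$. Both subspaces are nonzero and $d\geq4$, so there are integers
$$0\leq i<\dim E^u,\qquad0\leq j<\dim E^s,\qquad i+j=2.$$
Fix round unit spheres $S^i\subset E^u$ and $S^j\subset E^s$.

Let $G_0$ be the finite kernel of the action of $G$ on $X$. Choose $x_0\in X$ with stabilizer $G_0$. Let $g_0=1,g_1,\dots,g_m$ represent the cosets of $\langle t\rangle G_0$, and put $P=\{g_0x_0,\dots,g_mx_0\}$. Then $t^kP\cap P=\emptyset$ for $k\neq0$. Let $U_\rho$ be the open ball of radius $\rho$ about $x_0$. Choose $L$ so that, for all $\eta>0$, the set $g_lU_{4\eta}$ lies within $L\eta$ of $g_lx_0$.

\emph{Step 1: for small $\eta$ there is a continuous $f:S^i\to E^u$ such that}
\begin{equation}\label{avoid}
\|f(y)-\eta y\|\leq\eta/2,\qquad\dist\big(t^k(x_0+f(y)),P\big)\geq(L+2)\eta\quad(k\geq1).
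\end{equation}
Put $\rho=(L+3)\eta$ and $f_0(y)=\eta y$. Given $f_{k-1}$, set $z_k(y)=t^k(x_0+f_{k-1}(y))$. On the closed set where $\dist(z_k,P)\leq4\rho$, let $a(y)\in E^u$ be the unstable component of the displacement of $z_k(y)$ from the nearest point of $P$. Since $i<\dim E^u$, we can approximate $a$ within $\rho$ by a map missing zero. Pushing this map radially gives a continuous $a'$ with $\|a'\|\geq\rho$ and $\|a'-a\|\leq2\rho$.

Multiply $a'-a$ by a cutoff that is one where $\dist(z_k,P)\leq3\rho$ and zero where $\dist(z_k,P)\geq4\rho$. This gives a continuous $v_k:S^i\to E^u$ with
$$\|v_k\|\leq2\rho,\qquad\dist(z_k+v_k,P)\geq\rho.$$
Set $f_k=f_{k-1}+t^{-k}v_k$. These maps converge uniformly to some $f$. Put $w_k=t^k(x_0+f)$ and $L'=4+2/(1-\kappa)$. If $v_k(y)\neq0$, then $\dist(w_k(y),P)\leq L'\rho$.

Choose $T$ with $2(L+3)\kappa^T/(1-\kappa)\leq1/2$. For small $\eta$, two visits of an orbit to the closed $L'\rho$-neighborhood of $P$ are more than $T$ steps apart. So if $k\geq0$ and $w_k(y)$ lies in that neighborhood, then
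$$\Big\|\sum_{k'>k}t^{k-k'}v_{k'}(y)\Big\|\leq\eta/2.$$
For $k=0$ the point does lie in that neighborhood, and we get the first inequality in \eqref{avoid}. For $k\geq1$ we get $\dist(w_k(y),P)\geq\rho-\eta/2$ whether it lies there or not. This gives the second.

\emph{Step 2: the cycle.} Apply Step 1 to $t^{-1}$ to obtain $f':S^j\to E^s$. Define
$$c:S^i\times S^j\to X,\qquad c(y,y')=x_0+f(y)+f'(y'),$$
and let $C\subset U_{2\eta}$ be its image. The map $f'$ contracts in forward time and $f$ contracts in backward time. So $t^kC$ has distance more than $L\eta$ from $P$ for all $k\neq0$. Every $g\in G\setminus G_0$ acts as $g_l^{-1}t^k$ with $(k,l)\neq(0,0)$. For small $\eta$ it follows that
\begin{equation}\label{wander}
gC\cap U_{4\eta}=\emptyset\qquad(g\notin G_0).
\end{equation}

Let $[S^i]\times[S^j]$ be the product of the reduced fundamental classes, where $[S^0]$ is the difference of the two points. Orthogonal projection followed by normalization, in each factor, gives $q:C\to S^i\times S^j$ with $qc$ homotopic to the identity. Pulling back by $q$, we find $\xi\in K^0(C)$ of rank zero with
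$$\big\langle c_1(c^*\xi),[S^i]\times[S^j]\big\rangle=1.$$

\emph{Step 3: chain recurrence.} Let $Y_0$ be the closure of $GC$, and let $Z$ be the union of its $t$-minimal subsets. By \eqref{wander}, $Y_0\cap U_{4\eta}=C$, and the $G$-invariant set $\overline Z$ misses $U_{4\eta}$.

For $y,y'\in Z$, let $[y,y']$ be $y$ plus the unstable component of a shortest lift of $y'-y$. Its orbit is backward asymptotic to that of $y$ and forward asymptotic to that of $y'$. It stays within $\dist(y,y')$ of $Z$. Choose $\delta>0$ so that the whole $G$-orbit of $[y,y']$ stays within $\eta$ of $Z$ whenever $\dist(y,y')<\delta$. Choose a finite $\delta$-dense set $Z_0\subseteq Z$.

Let $Y$ be the closed $G$-invariant set generated by $C$ and by the points $[y,y']$ for which $\dist(y,y')<\delta$ or $y,y'\in Z_0$. Orbits of the first kind miss $U_{3\eta}$. There are finitely many of the second kind, and they accumulate only on $\overline Z$. Hence $Y\cap U_{3\eta}$ is the union of $C$ and a finite set. So $C$ is clopen in $Y$.

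The added orbits make all points of $Z$ chain equivalent within $Y$. A dense set of points of $Y$ has both limit sets meeting $Z$, and these points are chain recurrent. The chain recurrent set is closed, so it is all of $Y$.

\emph{Step 4: an invariant functional.} For $\zeta\in K^0(Y)$ put
$$\Phi(\zeta)=\sum_{k\in\Z}\big\langle c_1((t^kc)^*\zeta),[S^i]\times[S^j]\big\rangle.$$
This is a finite sum. Indeed, $\zeta$ extends to a neighborhood of $Y$. For large positive $k$, the map $t^kc$ is homotopic in that neighborhood to a map independent of $y'$. Such a map kills $[S^i]\times[S^j]$. For large negative $k$ the same holds with $y$ in place of $y'$.

So $\Phi$ is a homomorphism on $K^0(Y)/(1-t)$. Extend $\xi$ by zero to $Y$. By \eqref{wander}, $\Phi$ takes the value $|G_0|$ on $\sum_{g\in G/\langle t\rangle}g_*\xi$. Now apply (K4).
\end{proof}

\subsection{Groups of Exponential Growth}
\begin{prop}\label{exp}
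Suppose that $\Gamma$ is stable and $r\geq1$. Then $r=1$, the element $t$ is hyperbolic on $V$, and $h(N)\leq3$.
\end{prop}
\begin{proof}
By Proposition~\ref{betti}, $r=1$ and $V_\Lambda=0$. So $N$ is rigid. By \eqref{conn}, no eigenvalue of $t$ on $V$ is a root of unity.

Suppose that an eigenvalue has modulus one. Then $X=\widehat{N/N_2}$ contains arbitrarily small invariant circles around $0$ on which $t$ is an irrational rotation. By (K4), such a circle gives a homomorphism $C^*(\Lambda)\to\M$ that is nontrivial on $N$. If the circle is small, the induced homomorphism of $\Gamma$ is within $\varepsilon$ of $1$ on the generators of $N$. By Lemma~\ref{frob}(2), a lift would be trivial on $N$. This is impossible, so $t$ is hyperbolic and $d\geq2$. Assume for contradiction that $h(N)\geq4$.

\emph{Case $d\geq4$.} Apply Lemma~\ref{test} to the class $x$ of Lemma~\ref{cycle}. By Lemma~\ref{frob}(2), $\pi_n(N_2)$ consists of scalars.

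Suppose first that $\pi_n(N)$ is abelian for almost all $n$. Since $N_2/[N,N]$ is finite, $\pi_n|_N$ is then a sum of points of $X$. Their distance from $Y$ tends to zero uniformly. So $\psi|_{C(Y)}$ is induced by sums of point evaluations in $Y$, and it kills $\xi$.

Otherwise there is a generator $a$ of $N$ such that $\chi_n=\pi_n([a,\cdot\,])\in X$ is nontrivial for almost all $n$. We have $\chi_n\to0$, and conjugation by $\pi_n(a)$ twists $\pi_n|_N$ by $\chi_n$. The limits of multiples of $\chi_n$ include a nontrivial one-parameter subgroup of $X$. The spectrum of $\psi|_{C(Y)}$ is invariant under this subgroup. As $C$ is small and clopen in $Y$, the spectrum misses $C$. Again $\langle\psi,x\rangle=0$, a contradiction.

\emph{Case $d=2$.} Here $V$ is irreducible under $t$ and $\dim V_2=1$. As $h(N)\geq4$, we get $V_3\cong V\otimes V_2$. So $t$ is hyperbolic on $V_3$, and $N_3$ is rigid. We have $h(\Gamma/N_3)=4$, and every element has determinant one on $V\oplus V_2$. Lemma~\ref{char} with $W=N_3/N_4$ and Proposition~\ref{orient} give a contradiction.

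\emph{Case $d=3$.} The characteristic polynomial of $t$ is irreducible. Its stable and unstable dimensions differ, so $t$ is not conjugate to $t^{-1}$. Hence $G$ acts on $V$ through the cubic field $\Q(t)$. Since $N$ is not abelian, $V_2\cong\bigwedge^2V$. Thus $N_2$ is rigid, $h(\Gamma/N_2)=4$, and the orientation character is $\det_V$.

Suppose $V_3\neq0$. The group $N_2/N_4$ is free abelian, so there is $\ell:N_2/N_4\to\Z$ that is nonzero on $N_3$. An element $g$ fixing $\ell$ has eigenvalue one on $V_3$. If $\lambda_1,\lambda_2,\lambda_3$ are its eigenvalues on $V$, then those on $V_3$ have the form $\det_V(g)\lambda_i/\lambda_k$. No two conjugates of a nonzero element of a cubic field are opposite. Otherwise the third would equal the trace, so the element would be rational. Therefore $\det_V(g)=1$, and Proposition~\ref{orient} gives a contradiction.

Finally suppose $V_3=0$, so that $\n$ is free 2-step nilpotent. Then $H_2(N;\Q)=H_2(\n)$ is the degree three part of the free Lie algebra on $V$. Over $\C$ it contains the weight $\lambda_1\lambda_2\lambda_3=\det_V$. The orientation character of $N$ is $\det_V^3=\det_V$. Poincar\'e duality gives $H^4(N;\Q)^G\neq0$. As $G$ is virtually $\Z$, we get $H^4(\Gamma;\Q)\neq0$. This contradicts (K1).
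\end{proof}

\section{Virtually Nilpotent Groups}

By Proposition~\ref{betti}, it remains to treat $\Lambda=N$ and $d=2$. We assume this throughout the section. The group $G$ is now finite.

\begin{lemma}\label{circle}
Suppose that $j\geq2$, that $\dim V_j\geq2$, and that every element of $G$ acting trivially on $V_j$ acts trivially on $V$. Then $\Gamma$ is not stable.
\end{lemma}
\begin{proof}
Use (K5) for the central subgroup $Z=N_j/N_{j+1}$ of $N/N_{j+1}$. Near the identity of $\widehat Z$, choose a small closed disc $\Omega$ that each element of $G$ either fixes pointwise or moves off itself. Let $S=\partial\Omega$, and let $w:S\to\T$ be a homeomorphism. Choose $a\in N$ that maps to $1$ under a homomorphism $N\to\Z$. Let $x\in K_0(B_S)$ be the product of the $K_1$-classes of the central unitary $w$ and of $a$.

The algebra $B_\Omega$ is a crossed product by $a$ of a unital algebra with a trace. The PV boundary of $[a]$ is $\pm[1]$, so $[a]\in K_1(B_\Omega)$ has infinite order. Hence so does $[w]\otimes[a]\in K_0(C(S)\otimes B_\Omega)$. The diagonal $S\to S\times\Omega$ is a homotopy equivalence. By (K5), $x$ has infinite order.

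An element preserving $S$ fixes $w$ and changes $a$ by an element of $N_2$. It therefore fixes $x$ modulo torsion. So $x^\Gamma\in K_0(B_{GS})$ has infinite order.

If $\Gamma$ were stable, take $\pi_n$ and $\psi$ from Lemma~\ref{test}. By Lemma~\ref{frob}(2), $\pi_n(N_j)$ consists of scalars. So $\psi$ factors through a single fiber. In a fiber over $S$ the unitary $w$ is scalar, and in any other fiber $B_S$ maps to zero. Either way $\langle\psi,x\rangle=0$, a contradiction.
\end{proof}

\begin{prop}\label{nil}
If $h(N)\geq5$, then $\Gamma$ is not stable.
\end{prop}
\begin{proof}
We have $\dim V_2=1$, and $V_3$ is a nonzero quotient of $V\otimes V_2$. If $\dim V_3=2$, then $g$ acts on $V_3$ as $\det_V(g)g$. This is trivial only when $g$ is trivial on $V$, so Lemma~\ref{circle} applies.

Assume $\dim V_3=1$. We compute in the graded Lie algebra $\bigoplus V_j$; the calculation is the beginning of Vergne's classification of graded filiform algebras \cite{Ver}. There is a unique line $\Q e_1\subset V$ with $[e_1,V_2]=0$. It is $G$-invariant and has an invariant complement $\Q e_0$. Put
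$$e_2=[e_0,e_1],\qquad e_3=[e_0,e_2],\qquad e_4=[e_0,e_3].$$
The Jacobi identity gives $[e_1,e_3]=0$. So $e_4$ spans $V_4$, which is nonzero since $h(N)\geq5$. The space $V_5$ is spanned by $[e_0,e_4]$ and $f=[e_1,e_4]=-[e_2,e_3]$. If $G$ acts on $e_0,e_1$ by the sign characters $\tau,\alpha$, then it acts as follows:
$$\begin{array}{c|c|c|c|c|c|c}
e_0&e_1&e_2&e_3&e_4&[e_0,e_4]&f\\\hline
\tau&\alpha&\alpha\tau&\alpha&\alpha\tau&\alpha&\tau
\end{array}$$
If $\dim V_5=2$, Lemma~\ref{circle} applies again.

Suppose next that $f\neq0$ spans $V_5$. From $f=-[e_2,e_3]$ we get $[e_1,f]=0$ and $[e_0,f]=-[e_2,e_4]$. We also have
$$[e_2,e_4]=[e_0,f]-[e_1,[e_0,e_4]]=[e_0,f].$$
So $[e_0,f]=0$, and $V_6=0$. Thus $h(N)=6$. The table shows that $G$ preserves orientation, so $H^6(\Gamma;\Q)\neq0$ and (K1) applies.

Finally suppose $f=0$. Let $M\leq N$ be the preimage of $\Q e_1$. It is normal in $\Gamma$, and $[M,N_4]\subseteq N_6$. Let $x_0\in K_0(C^*(M/N_5))$ correspond to a nonzero multiple of the fundamental class, which has degree four. Let $x$ be its image in $K_0(C^*(N/N_5))$. By the Wang sequence, $x$ has infinite order. By the table, it is $G$-invariant modulo torsion.

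If $\Gamma$ were stable, take $\pi_n$ from Lemma~\ref{test}. By Lemma~\ref{frob}(2) these representations kill $N_6$. Restrict them to $M$ and choose irreducible summands that pair nontrivially with $x_0$. On these summands $N_4$ acts by scalars. So $x_0$ has infinite order in some fiber of $C^*(M/N_5)$ over the circle $\widehat{N_4/N_5}$. By (K5), applied to an arc, it has infinite order in the fiber $C^*(M/N_4)$ over $1$. But $H_4(M/N_4;\Q)=0$, which contradicts (K2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If $r\geq1$, Proposition~\ref{exp} shows that $\Lambda$ is of kind (2). If $r=0$, then $d\leq2$ by Proposition~\ref{betti}. For $d\leq1$ the group $N$ is cyclic. For $d=2$, Proposition~\ref{nil} gives $h(N)\leq4$. So $\Lambda$ is of kind (1).
\end{proof}

\section{Lifting from Fibers}

This section provides the two tools for Theorem~\ref{B}. The first cuts a homomorphism into pieces on which a central element is nearly scalar. The second corrects each piece by moving the central character.

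\subsection{Cutting Along the Center}
\begin{lemma}\label{cut}
Let $A$ be separable and unital, let $h\in A$ be central and self-adjoint, and let $A(s)$ be the quotient in which $h=s$. Assume:
\begin{enumerate}
\item every homomorphism $A\to\M$ that factors through some $A(s)$ lifts;
\item for a dense set of $s\in\R$, the algebra $A(s)$ is zero or an inductive limit of one-dimensional NCCW complexes.
\end{enumerate}
Then every $\varphi:A\to\M$ that kills $\Inf(A)$ lifts. If the algebras in (2) are AF, then every $\varphi:A\to\M$ lifts.
\end{lemma}
\begin{proof}
Let $s$ be as in (2). We claim that there is a projection $p_s\in\M$ commuting with $\varphi(A)$ such that $\varphi(h)\geq s$ on $p_s$ and $\varphi(h)\leq s$ on $1-p_s$. We may assume $A(s)\neq0$. By the diagonal argument, it is enough to make $p_s$ commute with $\varphi(h)$, and commute within $2\varepsilon$ with $\varphi(\mathcal F)$ for a given finite set $\mathcal F\subset A$.

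Choose a one-dimensional NCCW complex $C$ and a unital map $C\to A(s)$ whose image contains $\mathcal F$ within less than $\varepsilon$. By semiprojectivity, it lifts to a unital map $\iota$ into the restriction of $A$ to $\overline J$, for some open interval $J$ around $s$. Shrink $J$ so that the approximation holds there. The formula
$$\jmath(f\otimes c)=f(h)\iota(c)$$
defines a homomorphism $\jmath:C_0(J)\otimes C\to A$.

Finite-dimensional representations of $C_0(J)\otimes C$ are sums of representations supported at single points of $J$. They are null-homotopic, so $\jmath_*$ takes values in $\Inf(A)$. Thus $\varphi\jmath$ kills $K_0$. In the AF case we take $C$ finite-dimensional, and then this $K_0$-group is zero. The unitization of $C_0(J)\otimes C$ is a two-dimensional NCCW complex. By Theorem~\ref{elp}, $\varphi\jmath$ lifts.

The lifts are supported at finitely many points, so they are defined on all bounded functions $J\to C$. Let $\rho$ be the resulting homomorphism into $\M$. For continuous $f:\R\to\C$ and compactly supported bounded $g:J\to C$, we have $\varphi(f(h))\rho(g)=\rho(fg)$. Choose a continuous real $f$ that equals $1_{[s,\infty)}$ outside a compact subset of $J$, and put
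$$p_s=\varphi(f(h))+\rho(1_{[s,\infty)}-f).$$
This is a projection with the required inequalities, and it commutes with the image of $\varphi\jmath$.

Take a partition of unity $g_-+g_0+g_+=1$ with $g_0\in C_c(J)$ and with $g_\pm$ supported strictly on the two sides of $s$. For $a\in\mathcal F$, the projection $p_s$ commutes with $\varphi(g_\pm(h)a)$. The element $g_0(h)a$ is within $\varepsilon$ of the image of $\jmath$. The claim follows.

If $s<s'$, then $p_{s'}\leq p_s$. So $\varphi$ is a finite direct sum of homomorphisms in each of which the spectrum of $h$ has arbitrarily small diameter. Now fix $\mathcal F$ and $\varepsilon$. By (1) and the diagonal argument, there is $\delta>0$ such that a homomorphism for which this diameter is less than $\delta$ is within $\varepsilon$ on $\mathcal F$ of one that lifts. Hence $\varphi$ is a pointwise limit of homomorphisms that lift.
\end{proof}

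\subsection{Moving the Central Character}
Recall the algebras $B_\theta$ of Subsection~\ref{rot}. With the angle held fixed, rotation relations can be corrected only under a $K$-theoretic condition; see \cite{EL,HL}. No condition is needed once the angle may vary.

\begin{thm}\label{fiber}
Let $F$ be $\{1\}$, $\{\pm1\}$ or $\langle R\rangle$. Every homomorphism $C^*(H\rtimes F)\to\M$ that factors through some $B_\theta$ lifts.
\end{thm}

\begin{proof}[Proof for irrational $\theta$]
Let $\varphi:B_\theta\to\M$ be given. Its map on $K_0$ is given by functionals $y_n\in\Hom(K_0(B_\theta),\Z)$. We have $y_n(1)=k_n\to\infty$ and $y_n/k_n\to\tau$, where $\tau$ is the unique trace.

Choose $p/q<\theta<p'/q'$ with $qp'-pq'=1$. Let $\mathcal S$ consist of one $q$-dimensional representation of $B_{p/q}$ and one $q'$-dimensional representation of $B_{p'/q'}$. For $F=\{\pm1\}$, take all eight of each instead. We claim that $\mathcal S$ generates $\Hom(K_0(B_\theta),\Z)$, and that $\tau=\sum_{\sigma\in\mathcal S}c_\sigma\sigma$ with all $c_\sigma>0$.

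For $F\neq\{\pm1\}$ this holds because $(q,p),(q',p')$ is a basis of $\Z^2$ whose open cone contains $(1,\theta)$. Let $F=\{\pm1\}$. From any functional we can subtract an integer combination of $\mathcal S$ to make it vanish on the image of $K_0(A_{p/q})$. The cyclic kernel of $K_0(B_{p/q})\to\Z^8$ is rationally contained in this image. Indeed, $K_0(A_{p/q})$ embeds, as the trace at an irrational angle shows, and the kernel contains the image of $\ker(q,p)$. The remaining functional therefore extends to $\Z^8$, since the cokernel is torsion-free. So it is an integer combination of the eight representations at $p/q$.

Next, $\tau$ and the two sums of eight representations are invariant under the dual automorphism $\widehat\alpha$ of the crossed product. An invariant functional is determined by its restriction to $K_0(A_\theta)$, because $x+\widehat\alpha_*x$ comes from that group. Comparing restrictions gives the positive combination, and proves the claim.

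The functional $y_n-\sum_\sigma\lfloor c_\sigma k_n\rfloor\sigma$ has size $o(k_n)$. It is thus an integer combination of $\mathcal S$ with coefficients $o(k_n)$. For almost all $n$, it follows that $y_n$ is a combination of $\mathcal S$ with positive integer coefficients. Let $\pi_n$ be the corresponding direct sum, where the two fractions are now made to approach $\theta$ slowly with $n$. Then $(\pi_n)$ induces a homomorphism $\pi:B_\theta\to\M$ that agrees with $\varphi$ on $K_0$.

Since $K_1(\M)=0$ and $K_0(\M)$ is torsion-free, we have $K_1(\M;\Z/m)=0$ and $K_0(\M;\Z/m)=K_0(\M)/m=\Z/m$. If $F\neq\langle R\rangle$, then $K_*(B_\theta)$ is torsion-free. Theorem~\ref{lin} shows that $\varphi$ is unitarily equivalent to $\pi$, and we are done.

Let $F=\langle R\rangle$. The torsion in $K_1(B_\theta)$ is $(\Z/2)^2$. So each $K_0(B_\theta;\Z/m)$ is generated by the images of $K_0(B_\theta)$ and, for even $m$, of $K_0(B_\theta;\Z/2)$. The quotient of the latter by the former is $(\Z/2)^2$. By Theorem~\ref{lin}, there are at most four unitary equivalence classes of homomorphisms with the given map on $K_0$. We exhibit four that lift.

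One of $q,q'$ is odd. Twist a single odd-dimensional summand of $\pi_n$ by $\chi\in\Hom(\Z^2,\{\pm1\})$. This is a character of $H\rtimes F$ because $R\equiv1\pmod2$. The resulting representation $\pi_n^\chi$ has the same class on $K_0$, and $\det\pi_n^\chi=\chi\det\pi_n$.

On the other hand, let $\sigma,\sigma'$ be two representations that are close on the generators of a fixed finite presentation. Near the identity, $\Tr\log$ is additive and conjugation invariant, uniformly in the dimension \cite[Lemma 3.2]{Gle}. So the numbers $\Tr\log(\sigma'(g)\sigma(g)^{-1})$, for $g$ a generator, respect the relations. They define a homomorphism to $i\R$ whose exponential is $\det\sigma'/\det\sigma$. It vanishes on $H$, which has finite image in the abelianization of $H\rtimes\langle R\rangle$. Thus the four homomorphisms $\pi^\chi$ are inequivalent, and $\varphi$ is equivalent to one of them.
\end{proof}

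Now let $\theta=p/q$ and $B=B_{p/q}$. The commuting unitaries $u^q,v$ generate a copy of $C(\T^2)$. Let $\beta\in K_0(B)$ be the image of its Bott class. Then $\beta\in\Inf(B)$.

Take fractions $p'/q'$ with $qp'-pq'=\pm1$ and $q'\to\infty$, and $q'$-dimensional representations $\sigma_k^\pm$ of $B_{p'/q'}$. In these, $u^q$ and $v$ commute up to $e^{\pm2\pi i/q'}$. By \cite{ExL}, with a suitable sign for $\beta$, the two sequences induce homomorphisms of $B$ with
\begin{equation}\label{pm}
\langle\sigma^\pm,\beta\rangle=\pm1.
\end{equation}
By Subsection~\ref{rot}, $\Inf(B)$ has rank at most one. So $\beta$ spans it rationally.

The next lemma cancels the winding number against copies of $\sigma_k^\mp$. Lubotzky and Salomon \cite{LS} do this for $\Z^2$ by enlarging the dimension. Here the copies are found inside the given homomorphism.

\begin{lemma}\label{absorb}
Suppose that every $\varphi:B\to\M$ with $\langle\varphi,\beta\rangle=0$ lifts to representations of $B$. Then every $\varphi:B\to\M$ lifts to representations of $H\rtimes F$.
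\end{lemma}
\begin{proof}
By symmetry we may assume $\langle\varphi,\beta\rangle=m=(m_n)>0$. Let $\mathcal J\subseteq\M$ be the closure of the ideal of elements represented by matrices of rank $O(m_n)$.

\emph{Step 1: the map $B\to\M/\mathcal J$ is injective.} The group $F$ acts topologically freely on the spectrum of $A_{p/q}$. So every nonzero ideal of $B$ meets $A_{p/q}$ nontrivially \cite{AS}. It then meets the center of $A_{p/q}$, which lies in $C(\T^2)$.

If the map were not injective, there would be a function $0\leq f\leq1$, equal to one on an open disc $U\subset\T^2$, with $\varphi(f)\in\mathcal J$. Take the spectral projections above $1/2$ of a self-adjoint lift of $\varphi(f)$. They give a projection $e$ that acts as a unit on $\varphi(C_0(U))$ and has rank at most $Lm$, for some integer $L$.

Choose $2L+1$ discs $U_i$ with disjoint closures in $U$. Lifting disjointly supported bump functions to orthogonal positive elements gives orthogonal projections $e_i\leq e$ that act as units on $\varphi(C_0(U_i))$. The Bott class is a difference of two projections in $M_2(C_0(U_i)^+)$ with the same scalar part. Hence $m\leq2\operatorname{rank}e_i$. Summing gives $(2L+1)m\leq2Lm$, which is false.

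\emph{Step 2: for each finite-dimensional representation $\pi$ of $B$, the homomorphism $(\pi^{\oplus m_n})$ is a direct summand of $\varphi$.} Removing such a summand does not change $\varphi$ modulo $\mathcal J$. So we may assume that $\pi$ is irreducible. Let $\mu$ be the pure state given by a unit vector $\xi$.

By excision \cite{AAP}, there is a positive $y\in B$ of norm one with $\|yay-\mu(a)y^2\|$ as small as we like on a given finite set of $a$. By Step 1, $\varphi(y)$ has norm one modulo $\mathcal J$. So there is a projection $e$ of rank $m$ with $\|\varphi(y)e-e\|$ as small as we like. The diagonal argument gives $e$ of rank $m$ with
$$e\varphi(a)e=\mu(a)e\qquad(a\in B).$$
Choose $a_i\in B$ so that the vectors $\pi(a_i)\xi$ form an orthonormal basis. Then the $\varphi(a_i)e$ are partial isometries with orthogonal ranges. Moreover $\varphi(a)e=0$ whenever $\pi(a)\xi=0$. So the sum of these ranges reduces $\varphi$ and carries $(\pi^{\oplus m_n})$.

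\emph{Step 3: cancellation.} By \eqref{pm} and the hypothesis, after passing to a subsequence there are representations $\pi_k$ of $B$ with $\pi_k-(\sigma_k^+\oplus\sigma_k^-)\to0$ pointwise in norm. Apply Step 2 to each $\pi_k$, and let $k=k(n)$ tend to infinity slowly. We obtain
$$\varphi\cong\big((\sigma^+_{k(n)})^{\oplus m_n}\big)\oplus\varphi'$$
for a homomorphism $\varphi'$ of $B$. The first summand is induced by representations of $H\rtimes F$. By \eqref{pm}, $\langle\varphi',\beta\rangle=0$, so $\varphi'$ lifts as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fiber} for rational $\theta$]
We verify the hypothesis of Lemma~\ref{absorb}. A homomorphism that kills $\beta$ kills $\Inf(B)$. If $F$ is finite, then $B$ is a two-dimensional NCCW complex and Theorem~\ref{elp} applies. This completes the theorem for $F=\{1\}$ and $F=\{\pm1\}$.

Let $F=\langle R\rangle$. We apply Lemma~\ref{cut} to $B$ and its central element $h=u^q+u^{-q}$. In the fiber where $h=\zeta+\zeta^{-1}$, the spectrum of $u$ consists of the $q$th roots of $\zeta^{\pm1}$. The unitaries $v$ and $R$ permute the spectral projections transitively. Fix $\lambda$ with $\lambda^q=\zeta$. The fiber is a matrix algebra over the corner where $u=\lambda$, and its homomorphisms are induced from that corner.

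If $\zeta\neq\pm1$, the stabilizer of $\lambda$ is generated by $z,u,v^q,R^2$. In $B$, the element $u$ commutes with these, and
$$R^2v^qR^{-2}=u^{-4q}v^q.$$
So the corner is a rotation algebra. It is irrational for a dense set of $\zeta$, which gives condition (2) of Lemma~\ref{cut}.

By the case $F=\{1\}$, the images of $v^q,R^2$ under a homomorphism from this corner lift to unitaries $V_n,W_n$ whose commutator $c_n=W_nV_nW_n^{-1}V_n^{-1}$ commutes with both. We have $c_n\to\lambda^{-4q}$. By functional calculus, choose $u_n\to\lambda$ with $u_n^{-4q}=c_n$. Keep $z=e^{\pi ip/q}$. These matrices represent the stabilizer, and induction gives the required representations of $B$.

If $\zeta=\pm1$, the corner is generated by $v^q$ and one element $v^jR$. The only relation is that the second conjugates the first to a scalar multiple of its inverse. After rescaling $v^q$, this is the $C^*$-algebra of the Klein bottle group, which is stable \cite{ELP}. So condition (1) holds in every fiber.
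\end{proof}

\section{Examples}

We now prove Theorem~\ref{B}. The spaces $H_1(H;\Q)$ and $H_2(H;\Q)$ are two-dimensional, and $-1$ and $R$ act on them with sole eigenvalue $-1$. All of $\GL_2(\Z)$ acts trivially on $H_3(H;\Q)=\Q$. The Hochschild--Serre spectral sequence shows that $\Gamma_3$ and $\Gamma_4$ have the rational homology of $S^3$.

\subsection{The Heisenberg Group with a Flip}
Apply Lemma~\ref{cut} to $C^*(\Gamma_3)$ and $h=z+z^{-1}$. Each fiber is a sum of at most two algebras $A_\theta\rtimes\{\pm1\}$. These are AF for irrational $\theta$, and Theorem~\ref{fiber} gives condition (1). Hence $\Gamma_3$ is stable.

\subsection{A Closed Aspherical 3-Manifold}
The presentation of $\Gamma_3'$ is that of an orientable Seifert manifold over $S^2(2,2,2,2)$ with Euler number $\pm2$. This manifold has Nil geometry. Its first homology is finite, so it is a rational homology sphere.

Let $s=-1\in\Gamma_3$. The four involutions
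$$s,\qquad us,\qquad((1,1),0)s,\qquad vs$$
have product $z^{-1}$. Modulo $z$ they give the standard presentation of $\Z^2\rtimes\{\pm1\}$. So $\Gamma_3$ is the universal group generated by four involutions with central product.

In $\Gamma_3'$ the element $c=s_i^2$ is central. Over a short arc in its spectrum, the elements $s_ic^{-1/2}$ are involutions with product $c^{-2}$, and $c$ is a continuous function of this product. So the restriction of $C^*(\Gamma_3')$ to a short arc is isomorphic to the restriction of $C^*(\Gamma_3)$ to an arc. The lifts in Theorem~\ref{fiber} have the spectrum of $z$ converging to a point, so almost all of them factor through such a restriction. Thus Lemma~\ref{cut} applies to $h=c+c^{-1}$ with AF fibers, and $\Gamma_3'$ is stable.

\subsection{A Group of Hirsch Length Four}
We first show that $\Z^2\rtimes D=\Gamma_4/\langle z\rangle$ is stable. Apply Lemma~\ref{cut} with $h=u+u^{-1}$.

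For $\zeta\neq\pm1$, the fiber at $\zeta+\zeta^{-1}$ is the algebra of $2\times2$ matrices over the corner where $u=\zeta$. The stabilizer of this corner is $\Z^2\rtimes\langle E,R^2\rangle$. In it $u$ is central, $E$ inverts both $v$ and $R^2$, and $R^2vR^{-2}=u^{-4}v$. So the corner is some $A_\theta\rtimes\{\pm1\}$, and it is AF for a dense set of $\zeta$. By Theorem~\ref{fiber}, the images of $v,R^2,E$ lift to two unitaries with central commutator and an involution inverting both. As before, define $u_n$ to be the appropriate root of the commutator, and induce.

For $u=\pm1$ we have $RvR^{-1}=u^2v^{-1}=v^{-1}$. The fiber is $C^*(\Z\rtimes D)$, where both $E$ and $R$ invert $\Z$. This group is the wallpaper group $pmg$, which is stable \cite{ESS}. Lemma~\ref{cut} now shows that $\Z^2\rtimes D$ is stable.

Finally apply Lemma~\ref{cut} to $C^*(\Gamma_4)$ and $h=z+z^{-1}$. The element $E$ inverts $z$. So the fibers over $(-2,2)$ are the algebras $M_2(A_\theta\rtimes\langle R\rangle)$, and their homomorphisms are induced from $H\rtimes\langle R\rangle$. Theorem~\ref{fiber} gives condition (1) for these fibers, and Subsection~\ref{rot} gives condition (2).

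The fiber at $z=1$ is $C^*(\Z^2\rtimes D)$, which we have just treated. The formula $((a_1,a_2),m)\mapsto(-1)^{m+a_1a_2}$ defines a character of $H$. It is $D$-invariant, since $D$ is trivial modulo two, and it sends $z$ to $-1$. Twisting by it identifies the fiber at $z=-1$ with the fiber at $z=1$. So condition (1) holds everywhere.

It remains to see that every homomorphism into $\M$ kills $\Inf(C^*(\Gamma_4))$. A nontrivial element of finite order in $\Gamma_4$ maps to an involution of $D$. That involution has finite centralizer in $D$, and the element acts on the Lie algebra of $H$ with eigenvalues $1,-1,-1$. So its centralizer in $\Gamma_4$ is virtually cyclic. The centralizer of the identity has the rational homology of $S^3$. By (K3), $\Inf(C^*(\Gamma_4))$ is torsion. Since $K_0(\M)$ is torsion-free, every homomorphism kills it. Hence $\Gamma_4$ is stable.

The subgroup $H\rtimes\langle R^2\rangle$ is nilpotent, has index four, and has Hirsch length four. This completes the proof of Theorem~\ref{B}.\qed

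\end{document}
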